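\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\Con}{\mathsf{C}}
\newcommand{\Gd}{\mathsf{G}}
\newcommand{\Gp}{\mathsf{G}^{+}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pf}{\mathcal{P}}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\Ef}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\rB}{\mathrel{B}}
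\newcommand{\rBp}{\mathrel{B'}}
\newcommand{\rR}{\mathrel{R}}
\newcommand{\leb}{\le_{\mathsf b}}
\newcommand{\pass}{\operatorname{pass}}
\newcommand{\fail}{\operatorname{fail}}
\newcommand{\Dead}{\operatorname{Dead}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}

\title{Modelling session types with higher-order contracts:\\
arbitrary choices and Boolean messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higher-order session contracts give a fully-abstract model of recursive
session types, whose subcontract preorder is the greatest solution of a
fixed point equation. We extend this result to contracts with
nondeterministic and mixed choices, Boolean combinations of messages,
and unrestricted recursion. For these contracts the equation is not
monotone. We prove that it nevertheless has a greatest solution, that
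this solution is fully-abstract for the subtyping of Gay and Hole, and
that deciding it is EXPTIME-complete. For contracts that cannot diverge,
a fully-abstract greatest solution exists if negation is excluded, while
with negation there is no solution at all.
\end{abstract}

\section{Introduction}

Bernardi and Hennessy \cite{BH16} explained the subtyping of higher-order
session types in terms of the behaviour of contracts. Their contracts
have the same restricted shape as the types. Our aim is to remove this
restriction.

\paragraph{Session types and contracts:}
A session type \cite{HVK98} prescribes the messages exchanged over one
endpoint of a channel, and subtyping \cite{GH05}, written $S\le T$, says
when a process following $T$ may replace one following $S$. A contract is
a small process with an operational semantics. Two contracts
\emph{comply} if their interaction never stops before both are satisfied,
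and $\sigma$ is a \emph{subcontract} of $\sigma'$ if all the peers that
comply with $\sigma$ comply with $\sigma'$.

\paragraph{Session delegation:}
When endpoints are themselves sent as messages, this definition is
circular: whether a receiver accepts an endpoint depends on the
subcontract preorder. In \cite{BH16} acceptance is governed by a
parameter $B$, which yields a preorder $\sqsubseteq^B$, and one then solves
\begin{equation}\label{eq:fix}
  B \;=\; {\sqsubseteq^B}.
\end{equation}
On \emph{session contracts}, the images of session types under a
translation $\M$, the right-hand side is monotone in the preorder $B$.
The main theorem of \cite{BH16} is that the greatest solution relates
$\M(S)$ to $\M(T)$ exactly when $S\le T$.

\paragraph{Richer contracts:}
In a session contract every proper choice is between distinct labels, all
sent or all received. Castagna, Dezani-Ciancaglini, Giachino and Padovani
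\cite{CDGP09} allow arbitrary choices, and describe messages by Boolean
combinations of types. They avoid the circularity by stratification,
which forbids recursion through messages, and their preorder does not
model $\le$. Bernardi and Hennessy ask, in their discussion of related
work, whether such a language can be treated coinductively and given a
preorder closer to $\le$.

We study a language $\Con$ with all these features and no stratification.
Writing $\at\sigma$ for the set of endpoints whose contract is below
$\sigma$, it contains for instance
\[
  \mu x.\,\bigl(\,?\at{x}.!\mathtt{yes}.x\;+\;?\neg\at{x}.!\mathtt{no}.x\,\bigr),
\]
a service that reports whether the endpoint it receives has a contract
below its own. We also consider three sublanguages: the \emph{guarded}
contracts $\Gd$, which cannot diverge; the guarded contracts without
negation, $\Gp$; and the contracts $\Un$ in which no choice mixes inputs
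with outputs. Each contains all session contracts. In each language both
the peers and the transmitted contracts range over the whole language.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item Over $\Con$, and also over $\Gp$, equation \eqref{eq:fix} has a
  greatest solution $\sqsubseteq$.
\item In both cases, $S\le T$ if and only if $\M(S)\sqsubseteq\M(T)$, for
  all session types $S,T$.
\item With finitely many base types, deciding $\sqsubseteq$ over $\Con$ is
  EXPTIME-complete.
\item Over $\Gd$, and also over $\Un$, equation \eqref{eq:fix} has no
  solution.
\end{enumerate}
\end{theorem}

Thus the preorder of \cite{BH16} is the restriction of ours to session
contracts, and subtyping remains sound against peers that are
nondeterministic or inspect the contracts they receive.

The method of \cite{BH16} does not apply here. The map
$B\mapsto{\sqsubseteq^B}$ is not monotone, even over $\Gp$, and the
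associated coinduction principle is false (Example~\ref{ex:nonmono}). By
part (4), no argument can establish a solution for all reasonable
languages. We therefore replace $B$ by another invariant. Given a finite
set $Q$ of contracts, the \emph{profile} of a message is the set of
members of $Q$ above it. The crucial property is:
\begin{quote}
if more profiles are inhabited, then more subsets of $Q$ can be singled
out by compliance with a peer. \hfill$(\star)$
\end{quote}
Internal choice turns each subset singled out by a peer into a profile
for $\sqsubseteq^B$. So \eqref{eq:fix} induces a monotone equation on
families of profiles, whose \emph{least} solution gives the
\emph{greatest} solution of \eqref{eq:fix}.

\paragraph{Paper structure:}
Section~\ref{sec:types} recalls subtyping. Section~\ref{sec:contracts}
introduces contracts and proves $(\star)$ for $\Con$.
Section~\ref{sec:model} derives parts (1)--(3) of the theorem.
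Section~\ref{sec:restricted} contains the proof of $(\star)$ for $\Gp$
and part (4). Related work is discussed in Section~\ref{sec:conclusion},
and the lower bound is proved in the appendix.

\section{Session types}\label{sec:types}

Fix an infinite set of labels $l,l',\dots$ and a disjoint set of base
types with a preorder $\leb$. Let $K$ be their union, and extend $\leb$ to
$K$ by relating each label only to itself.

We use one notation for inputs and branches, and one for outputs and
selections:
\[
 S ::= \mathsf{end} \mid \textstyle\sum_{i\in I} ?a_i.S_i \mid
       \sum_{i\in I} !a_i.S_i \mid X \mid \mu X.S
 \qquad\quad
 a ::= k \mid \at{S} \quad (k\in K).
\]
Here $I$ is finite and non-empty, and if $|I|>1$ the $a_i$ are distinct
labels. Session types are the closed terms in which each variable is
separated from its binder by an input or an output; it may occur in the
message or in the continuation. The \emph{head} of a type is obtained by
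unfolding its outermost recursions until none is left.

For a relation $R$, write $a\le_R b$ if either $a,b\in K$ and $a\leb b$,
or $a=\at S$, $b=\at T$ and $S\rR T$.

\begin{definition}[Subtyping \cite{GH05,BH16}]\label{def:sub}
A relation $R$ is a \emph{simulation} if, whenever $S\rR T$, the heads of
$S$ and $T$ are, respectively,
\begin{enumerate}
\item both $\mathsf{end}$; or
\item $\sum_I ?a_i.S_i$ and $\sum_J ?b_j.T_j$, and for each $i$ there is a
  $j$ with $a_i\le_R b_j$ and $S_i\rR T_j$; or
\item $\sum_I !a_i.S_i$ and $\sum_J !b_j.T_j$, and for each $j$ there is
  an $i$ with $b_j\le_R a_i$ and $S_i\rR T_j$.
\end{enumerate}
Subtyping, $\le$, is the largest simulation.
\end{definition}

\section{Higher-order contracts}\label{sec:contracts}

\subsection{Contracts and compliance}

Contract terms $\sigma$, summands $\pi$ and \emph{sieves} $\chi$ are given by
\begin{align*}
 \sigma &::= \textstyle\sum_{i\in I}\pi_i \mid x \mid \mu x.\sigma
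   && (I \text{ finite})\\
 \pi &::= \one \mid \tau.\sigma \mid {?\chi}.\sigma \mid {!\chi}.\sigma\\
 \chi &::= k \mid \at\sigma \mid \chi\wedge\chi \mid \chi\vee\chi \mid \neg\chi
   && (k\in K).
\end{align*}
The sieves $k$ and $\at\sigma$ are \emph{atoms}. We write $\pi\in s$ if
$\pi$ is a summand of the sum $s$, and $\nil$ for the empty sum. We put
$\Omega=\mu x.x$ and $\sigma\oplus\rho=\tau.\sigma+\tau.\rho$. For a finite
non-empty set $X$ we put $\bigoplus X=\sum_{\sigma\in X}\tau.\sigma$, in
some fixed order.

A \emph{contract} is a closed term, and $\Con$ is the set of all
contracts. The sublanguages are defined by conditions on all subterms,
including those inside sieves.
\begin{itemize}
\item $\Gd$: in each $\mu x.\sigma$, every free occurrence of $x$ in
  $\sigma$ lies inside an input or output summand.
\item $\Gp$: as for $\Gd$, and $\neg$ does not occur.
\item $\Un$: no sum has both an input and an output summand.
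\end{itemize}
The translation $\M$ rewrites $\mathsf{end}$ to $\one$ and type variables
to contract variables. Its image is the set of \emph{session contracts}.
We carry heads and simulations over to session contracts, and write
$\preceq$ for the image of $\le$.

Fix one of the four languages, $\Lang$. A \emph{value} is an element of
$K\cup\Lang$; it stands for a label, a datum of a given base type, or an
endpoint with a given contract. For an arbitrary relation $B$ on $\Lang$,
a closed sieve denotes a set of values:
\[
  \den{k}_B=\{k'\in K : k'\leb k\},\qquad
  \den{\at\sigma}_B=\{\rho\in\Lang : \rho\rB\sigma\},
\]
and the connectives denote intersection, union and complement.

A \emph{state} is a contract or a \emph{committed state} $s[v,\sigma]$,
in which the sum $s$ has decided to send $v$ and continue as $\sigma$.
The transitions are as follows.
\[
\begin{array}{lll}
\textsc{Unfold} & \mu x.\sigma\ar\tau\sigma\{\mu x.\sigma/x\}\\
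\textsc{Tau} & s\ar\tau\sigma & \text{if }\tau.\sigma\in s\\
\textsc{Commit} & s\ar\tau s[v,\sigma] & \text{if }{!\chi}.\sigma\in s,\ v\in\den\chi_B\\
\textsc{Out} & s[v,\sigma]\ar{!v}\sigma\\
\textsc{In} & s\ar{?w}\sigma\ \text{ and }\ s[v,\sigma']\ar{?w}\sigma
   & \text{if }{?\chi}.\sigma\in s,\ w\in\den\chi_B\\
\textsc{Empty} & s\ar\tau\Omega & \text{if }{!\chi}.\sigma\in s,\ \den\chi_B=\emptyset,\ \Omega\in\Lang
\end{array}
\]
Rule \textsc{Empty} says that an attempt to compute a value of an empty
sieve diverges. It is absent in $\Gd$ and $\Gp$. In those languages no
state has an infinite sequence of $\tau$ moves, because \textsc{Unfold}
and \textsc{Tau} decrease the number of $\mu$'s and $\tau$'s outside input
and output summands, and committed states have no $\tau$ move.

A state is \emph{stable} if it has no $\tau$ move. It \emph{offers} $v$ if
it has a $!v$ move, and \emph{accepts} $v$ if it has a $?v$ move. The
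states $s$ and $s[v,\sigma]$ are \emph{successful} if $\one\in s$.

Only committed states offer a value, and they offer exactly one. This is
what makes additional inputs harmless, as subtyping requires. If the peer
$!l.\one+{!l'}.\nil$ could offer both labels at once, it would succeed
with $?l.\one$ but might fail with $?l.\one+{?l'}.\one$.

A pair of states $r\parallel u$ reduces by a $\tau$ move of either side, or
by a \emph{communication}, in which one side performs $!v$ and the other
$?v$.

\begin{definition}[Peer compliance, $B$-subcontract preorder]
A \emph{deadlock} is an irreducible pair of states that are not both
successful. We write $\rho\perp_B\sigma$, and call $\rho$ a \emph{peer} of
$\sigma$, if no deadlock is reachable from $\rho\parallel\sigma$. We write
$\sigma\sqsubseteq^B\sigma'$ if $\rho\perp_B\sigma$ implies
$\rho\perp_B\sigma'$ for all $\rho\in\Lang$, and put
$\F(B)={\sqsubseteq^B}$.
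\end{definition}

Compliance is symmetric, and a recursive contract has the same peers as
its unfolding. Since $\bigoplus X$ is unstable and can only move silently
to the members of $X$,
\begin{equation}\label{eq:oplus}
  \rho\perp_B\textstyle\bigoplus X \quad\text{iff}\quad
  \rho\perp_B\sigma\text{ for all }\sigma\in X.
\end{equation}

\begin{lemma}\label{lem:agree}
If $B$ is a preorder, then on session contracts $\perp_B$ coincides with
the peer compliance of \cite{BH16} for the restriction of $B$.
\end{lemma}
\begin{proof}
In \cite{BH16} an output $!a$ synchronises with an input $?b$ when
$a\le_B b$. As $B$ is a preorder, atoms denote non-empty sets, and
$a\le_B b$ is equivalent to $\den a_B\subseteq\den b_B$. The atoms of one
sum are disjoint. Hence both notions are the largest symmetric relation
in which related contracts either both have head $\one$, or have heads
$\sum_I !a_i.\rho_i$ and $\sum_J ?b_j.\sigma_j$, in some order, such that for
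each $i$ there is a $j$ with $a_i\le_B b_j$ and $\rho_i,\sigma_j$ related.
\end{proof}

\begin{example}[Failure of monotonicity and of coinduction]\label{ex:nonmono}
Let $\delta={?(\at\one\wedge\at\nil)}.\one$, and let $B$ be the identity
together with the pair $(\delta,\nil)$. Under $B$ the sieve of $\delta$ is
empty, so $\delta$ behaves as $\nil$, and $B\subseteq\F(B)$. Now let $B'$
be the total relation, or any solution of \eqref{eq:fix}. Then
$\one\oplus\nil$ is below both $\one$ and $\nil$, so
$!\at{\one\oplus\nil}.\one$ is a peer of $\delta$ and not of $\nil$. Thus
$(\delta,\nil)\notin\F(B')$. So $\F$ is not monotone on preorders, and $B$
is contained in no solution although $B\subseteq\F(B)$.
\end{example}

\subsection{Profiles}

From here to the end of Section~\ref{sec:model}, $\Lang$ is $\Con$ or $\Gp$.

The only \emph{component} of $\mu x.\sigma$ is its unfolding. The
components of a sum are the continuations of its summands and the
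contracts $\rho$ such that $\at\rho$ is an atom of one of its sieves. A
\emph{universe} is a finite non-empty subset of $\Lang$ closed under
components.

The \emph{closed instance} of a subterm occurrence in a contract is
obtained by replacing each free variable by the closed instance of its
binder. The closed instances of the subterms of a contract form a
universe. So every finite set of contracts lies in a universe.

\begin{definition}[Profiles and pass sets]
Fix a universe $Q$. The \emph{$B$-profile} of a value $v$ is
$\{q\in Q: v\in\den{\at q}_B\}$, and $\Pf_B$ is the family of the
$B$-profiles of all values. We put
\[
 \pass_B(\rho)=\{q\in Q:\rho\perp_B q\},\qquad
 \Ts_B=\{\emptyset,Q\}\cup\{\pass_B(\rho):\rho\in\Lang\}.
\]
\end{definition}

Labels have empty profile, so $\emptyset\in\Pf_B$. If $B$ is a preorder
and $q,q'\in Q$, then
\begin{equation}\label{eq:recover}
  q\rB q' \quad\text{iff}\quad
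  \text{every member of $\Pf_B$ that contains $q$ contains $q'$.}
\end{equation}
One direction is transitivity; for the other consider the profile of $q$.

\begin{lemma}\label{lem:profiles}
For every relation $B$ we have $\Pf_{\F(B)}=\Ts_B$. Moreover each
non-empty $X\in\Ts_B$ is the $\F(B)$-profile of $\bigoplus X$.
\end{lemma}
\begin{proof}
By \eqref{eq:oplus} and symmetry, $\Ts_B$ is closed under intersection.
The $\F(B)$-profile of a contract $\sigma$ is the intersection of $Q$ with
the sets $\pass_B(\rho)$ for $\rho\perp_B\sigma$. There are finitely many
such sets, so this profile is in $\Ts_B$. Other values have empty profile.

Conversely let $\emptyset\ne X\in\Ts_B$. By \eqref{eq:oplus} the
$\F(B)$-profile of $\bigoplus X$ contains $X$, which suffices if $X=Q$. If
$X=\pass_B(\rho)$, then $\rho\perp_B\bigoplus X$, so the profile is also
contained in $X$.
\end{proof}

Call a relation \emph{admissible} if it is the intersection of a family
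of relations of the form $\F(R)$. The empty family gives the total
relation. An admissible $B$ is a preorder, and by \eqref{eq:oplus} the
contract $\bigoplus X$ is a greatest lower bound of $X$ for $B$. We can now
state $(\star)$ precisely.

\begin{theorem}[Transfer]\label{thm:transfer}
Let $Q$ be a universe containing $\nil$, and let $B,B'$ be admissible. If
$\Pf_B\subseteq\Pf_{B'}$ then $\Ts_B\subseteq\Ts_{B'}$.
\end{theorem}

For $\Con$ this follows from Corollary~\ref{cor:phi} below. The proof for
$\Gp$ is different, and is postponed to Section~\ref{sec:positive}.

\subsection{Syntactic characterisation}\label{sec:syntactic}

In this subsection $\Lang=\Con$ and $Q$ is any universe. We compute the
sets $\fail_B(\rho)=Q\setminus\pass_B(\rho)$ from $\Pf_B$ and the syntax of
the members of $Q$.

Let $A$ consist of the atoms $\at q$ for $q\in Q$, and the atoms $k\in K$
of the sieves of the sums in $Q$. A \emph{colour} is a subset of $A$. For
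a Boolean combination $\chi$ of members of $A$, write $c\models\chi$ if
$\chi$ is true when exactly the atoms in $c$ are true. The colour of a
value $v$ is $c=\{a\in A: v\in\den a_B\}$, so that $v\in\den\chi_B$ iff
$c\models\chi$.

Let $\Kc$ be the set of colours of the members of $K$. It does not depend
on $B$, and it contains $\emptyset$, the colour of a fresh label.
Identifying $q$ with $\at q$, the set of colours of all values is
$\Kc\cup\Pf_B$. We also use a symbol $*$ for ``no value'', and stipulate
that $*\models\chi$ never holds.

Write $q\Rightarrow s$ if $s$ is a sum reached from $q$ by zero or more
uses of \textsc{Unfold} and \textsc{Tau}. A sum is \emph{passive} if it has
no $\tau$ summand and no output summand. Because of rule \textsc{Empty},
the stable states that $q$ reaches silently are exactly the passive sums
$s$ with $q\Rightarrow s$, and the states to which the sums $s$ with
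$q\Rightarrow s$ can commit.

Let each of $c,d$ be a colour or $*$, and let $e\in\{0,1\}$. Define
$\Dead(c,d,e)$ to be the set of $q\in Q$ such that $q\Rightarrow s$ for
some $s$ satisfying:
\begin{enumerate}
\item[(a)] $s$ is passive, or has a summand ${!\chi}.q'$ with $d\models\chi$;
\item[(b)] $s$ has no summand ${?\chi}.q'$ with $c\models\chi$;
\item[(c)] $e=0$ or $\one\notin s$.
\end{enumerate}
For a colour $c$ and $E\subseteq Q$, let
\begin{align*}
\Out_c(E)&=\{q\in Q: \exists s,\chi,q'.\ q\Rightarrow s,\ {!\chi}.q'\in s,\ c\models\chi,\ q'\in E\},\\
\In_c(E)&=\{q\in Q: \exists s,\chi,q'.\ q\Rightarrow s,\ {?\chi}.q'\in s,\ c\models\chi,\ q'\in E\}
   \cup\Dead(c,*,1).
\end{align*}
None of these definitions mentions $B$.

\begin{definition}
For a family $\Pf$ of subsets of $Q$, let $\Ef(\Pf)$ be the least family
of subsets of $Q$ that contains $\emptyset$, contains $\Dead(c,d,e)$ for
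all $c,d\in\Kc\cup\Pf\cup\{*\}$ and $e\in\{0,1\}$, and is closed under
union and under $\Out_c$ and $\In_c$ for all $c\in\Kc\cup\Pf$. Let
\[
  \Phi(\Pf)=\{\emptyset\}\cup\{Q\setminus E : E\in\Ef(\Pf)\}.
\]
\end{definition}

\begin{proposition}\label{prop:fail}
For every relation $B$, $\ \{\fail_B(\rho):\rho\in\Con\}=\Ef(\Pf_B)$.
\end{proposition}
\begin{proof}
We first realise each member of $\Ef(\Pf_B)$ by a peer. No deadlock
involves $\Omega$, so $\fail_B(\Omega)=\emptyset$. Unions are realised by
$\oplus$. For $c\in\Kc\cup\Pf_B$ the sieve
$\chi_c=\bigwedge_{a\in c}a\wedge\bigwedge_{a\in A\setminus c}\neg a$
denotes the non-empty set of values of colour $c$. Put
$\top=l\vee\neg l$ and $\chi_*=\neg\top$. If $E=\fail_B(\rho)$, then
\begin{align*}
\Dead(c,d,e)&=\fail_B(\,{!\chi_c}.\Omega+{?\neg\chi_d}.\Omega+\one\,),\\
\Out_c(E)&=\fail_B(\,\tau.\Omega+{?\chi_c}.\rho\,),\\
\In_c(E)&=\fail_B(\,{!\chi_c}.\rho+{?\top}.\Omega+\one\,),
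\end{align*}
where in the first line the output is omitted if $c=*$, and $\one$ is
omitted if $e=0$.

Indeed, the first contract can deadlock only before communicating. Its
stable states offer a value of colour $c$ (nothing if $c=*$), and accept
all values except those of colour $d$. So (a)--(c) are exactly the
conditions for a deadlock. The second contract cannot deadlock before
communicating, and avoids $\Omega$ only by receiving a value of colour $c$.
The third deadlocks before communicating exactly with the members of
$\Dead(c,*,1)$, and avoids $\Omega$ only by sending a value of colour $c$.

For the converse it suffices, by closure under union, to prove the
following: if $q\in Q$ and $\rho\parallel q$ reaches a deadlock, then
$q\in E\subseteq\fail_B(\rho)$ for some $E\in\Ef(\Pf_B)$. We use induction
on the number of communications in the run.

Suppose there is none, and let the deadlock be $r\parallel u$. Let $c$ and
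$d$ be the colours of the values offered by $r$ and $u$, with $*$ if no
value is offered. Let $e=1$ iff $r$ is successful. Then
$q\in\Dead(c,d,e)$. Take any $q'\in\Dead(c,d,e)$, with witness $s$. By (a),
either $s$ is stable and offers nothing, or it can commit to the very
value offered by $u$, which $r$ does not accept. By (b) and (c), the
resulting state forms a deadlock with $r$. Hence $q'\in\fail_B(\rho)$.

Otherwise let the first communication be
$r\parallel u\to\rho_1\parallel q_1$, on a value $v$ of colour $c$. Here
$\rho_1$ is a contract and $q_1\in Q$. By induction,
$q_1\in E_1\subseteq\fail_B(\rho_1)$ for some $E_1\in\Ef(\Pf_B)$.
\begin{itemize}
\item If $u$ sends $v$, then $q\in\Out_c(E_1)$. Every member of this set
  can, after silent moves, send $v$ to $r$ and continue in $E_1$. So
  $\Out_c(E_1)\subseteq\fail_B(\rho)$.
\item If $r$ sends $v$, then $q\in\In_c(E_1)$, and $r$ is committed, hence
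  stable. A member of $\In_c(E_1)$ either can receive $v$ from $r$ and
  continue in $E_1$, or reaches a passive unsuccessful sum that does not
  accept $v$. Such a sum forms a deadlock with $r$. So
  $\In_c(E_1)\subseteq\fail_B(\rho)$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:phi}
The map $\Phi$ is monotone, and $\Ts_B=\Phi(\Pf_B)$ for every relation $B$
on $\Con$.
\end{corollary}
\begin{proof}
Enlarging $\Pf$ only adds generators and operations to the definition of
$\Ef(\Pf)$. The equality restates Proposition~\ref{prop:fail}.
\end{proof}

\section{Modelling session types}\label{sec:model}

Recall that $\Lang$ is $\Con$ or $\Gp$.

\begin{definition}[Peer subcontract preorder]
Let $B_0$ be the total relation on $\Lang$, let $B_{n+1}=\F(B_n)$, and let
${\sqsubseteq}=B_\omega=\bigcap_{n}B_n$.
\end{definition}

\begin{theorem}\label{thm:gfp}
The relation $\sqsubseteq$ is the greatest solution of \eqref{eq:fix}.
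\end{theorem}
\begin{proof}
All the $B_n$, their intersection, and all solutions of \eqref{eq:fix} are
admissible. Let $Q$ be any universe containing $\nil$; every pair of
contracts lies in such a universe. Write $\Pf_n$ for $\Pf_{B_n}$. Then
$\Pf_0=\{\emptyset,Q\}$, and $\Pf_{n+1}=\Ts_{B_n}$ by
Lemma~\ref{lem:profiles}. So $\Pf_0\subseteq\Pf_1$, and
Theorem~\ref{thm:transfer} gives $\Pf_n\subseteq\Pf_{n+1}$ by induction.
Since $Q$ is arbitrary, \eqref{eq:recover} shows that
$B_{n+1}\subseteq B_n$. Since $Q$ is finite, $\Pf_n$ has a constant value
$\Pf_\infty$ for all large $n$.

We claim that $\Pf_{B_\omega}=\Pf_\infty$. The $B_n$-profiles of a fixed
value form a decreasing sequence of subsets of $Q$, which is eventually
equal to its $B_\omega$-profile. Hence $\Pf_{B_\omega}\subseteq\Pf_\infty$.
Conversely, by Lemma~\ref{lem:profiles} a non-empty $X\in\Pf_\infty$ is the
$B_{n+1}$-profile of the fixed contract $\bigoplus X$ for all large $n$.
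So it is also the $B_\omega$-profile of that contract.

For large $n$ we can now apply Theorem~\ref{thm:transfer} to $B_\omega$ and
$B_n$ in both directions, and obtain
\[
 \Pf_{\F(B_\omega)}=\Ts_{B_\omega}=\Ts_{B_n}=\Pf_{n+1}=\Pf_{B_\omega}.
\]
By \eqref{eq:recover}, $\F(B_\omega)$ and $B_\omega$ agree on $Q$. Hence
$B_\omega$ is a solution.

Let $B$ be any solution. Then $\Pf_B=\Ts_B\supseteq\Pf_0$. If
$\Pf_n\subseteq\Pf_B$, then
$\Pf_{n+1}=\Ts_{B_n}\subseteq\Ts_B=\Pf_B$ by Theorem~\ref{thm:transfer}. So
\eqref{eq:recover} gives $B\subseteq B_n$ for every $n$.
\end{proof}

By Example~\ref{ex:nonmono} we cannot compare $\preceq$ with $\sqsubseteq$
by coinduction. We compare it with each $B_n$ instead.

\begin{lemma}\label{lem:sound}
If a preorder $B$ contains $\preceq$, then so does $\F(B)$.
\end{lemma}
\begin{proof}
Note that $a\le_\preceq b$ implies $\emptyset\neq\den a_B\subseteq\den b_B$.
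Let $\sigma\preceq\sigma'$ and $\rho\in\Lang$, and suppose that
$\rho\parallel\sigma'$ reaches a deadlock. We show that
$\rho\parallel\sigma$ does too, by induction on the number of
communications in the run. Let $r\parallel u'$ be the pair that performs
the first communication, or the deadlock if there is no communication.
We follow the cases of Definition~\ref{def:sub}.

If both heads are $\one$, then $u'=\one$, and $r\parallel\one$ is a deadlock
reachable from $\rho\parallel\sigma$.

Suppose the heads are $\sum_I !a_i.\sigma_i$ and $\sum_J !b_j.\sigma'_j$.
Then $u'$ is committed to some $v\in\den{b_j}_B$, with continuation
$\sigma'_j$. There is an $i$ with $v\in\den{a_i}_B$ and
$\sigma_i\preceq\sigma'_j$. So $\sigma$ can commit to $v$ with continuation
$\sigma_i$. Either this state forms a deadlock with $r$, or it performs the
same communication and the induction hypothesis applies.

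Suppose the heads are $u=\sum_I ?a_i.\sigma_i$ and
$u'=\sum_J ?b_j.\sigma'_j$. Every value accepted by $u$ is accepted by
$u'$, so if $r\parallel u'$ is a deadlock then so is $r\parallel u$.
Otherwise $r$ is a committed state and sends some $v\in\den{b_j}_B$, after
which $u'$ continues as $\sigma'_j$. If $u$ does not accept $v$, then
$r\parallel u$ is a deadlock, because $r$ is stable and offers only $v$. If
$v\in\den{a_i}_B$, then the index that Definition~\ref{def:sub} associates
with $i$ must be $j$, since the atoms of $u'$ are disjoint. So
$\sigma_i\preceq\sigma'_j$, and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:complete}
If $B=\F(B)$, then the restriction of $B$ to session contracts is a
simulation.
\end{lemma}
\begin{proof}
Every session contract has a peer. In $\Con$ take $\Omega$. In $\Gp$ we use
Lemma~\ref{lem:agree} and the following result of
\cite[Section~5]{BH16}: for every preorder on session contracts, each
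session contract complies with some session contract, namely its
peer-dual.

Let $\sigma\rB\sigma'$ be session contracts; we may replace them by their
heads. Let $\hat a$ be the value that names the atom $a$, that is, $k$ if
$a=k$ and $\rho$ if $a=\at\rho$. Then $\hat a\in\den b_B$ iff $a\le_B b$.

If $\sigma=\one$, then $\one$ is a peer of $\sigma'$, which forces
$\sigma'=\one$.

Let $\sigma=\sum_I ?a_i.\sigma_i$. Fix $i$, and take any peer $\rho$ of
$\sigma_i$. Then $!a_i.\rho$ is a peer of $\sigma$, hence of $\sigma'$. It can
commit to $\hat a_i$, and it is then unsuccessful and accepts nothing. So
$\sigma'$ is an input sum $\sum_J ?b_j.\sigma'_j$ with
$\hat a_i\in\den{b_j}_B$ for some $j$. This $j$ is unique, and
$\rho\perp_B\sigma'_j$. As $\rho$ was arbitrary, $\sigma_i\rB\sigma'_j$.

Let $\sigma=\sum_I !a_i.\sigma_i$, and take any peers $\rho_i$ of the
$\sigma_i$. Then $\sum_I ?a_i.\rho_i$ is a peer of $\sigma$, hence of
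$\sigma'$. It is stable, unsuccessful and offers nothing, so $\sigma'$ is an
output sum $\sum_J !b_j.\sigma'_j$. For each $j$, $\sigma'$ can commit to
$\hat b_j$. Hence $\hat b_j\in\den{a_i}_B$ for a unique $i$, and
$\rho_i\perp_B\sigma'_j$. As $\rho_i$ was arbitrary, $\sigma_i\rB\sigma'_j$.
\end{proof}

\begin{theorem}[Full abstraction]\label{thm:fa}
For all session types, $S\le T$ if and only if $\M(S)\sqsubseteq\M(T)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sound} and induction, every $B_n$ contains $\preceq$.
The converse follows from Theorem~\ref{thm:gfp} and
Lemma~\ref{lem:complete}.
\end{proof}

Over $\Con$ the preorder has a finite description that involves neither
peers nor the parameter $B$.

\begin{proposition}\label{prop:lfp}
Let $\Lang=\Con$, let $Q$ be a universe, and let $\Pf^*$ be the least fixed
point of $\Phi$. For $q,q'\in Q$, we have $q\sqsubseteq q'$ iff every member
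of $\Pf^*$ that contains $q$ contains $q'$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:profiles} and Corollary~\ref{cor:phi},
$\Pf_{B_n}=\Phi^n(\{\emptyset,Q\})$. Every value of $\Phi$ contains
$\emptyset$ and $Q$, so this sequence increases to $\Pf^*$. Apply
\eqref{eq:recover} to each $B_n$.
\end{proof}

\begin{theorem}\label{thm:exp}
For a fixed finite set of base types, deciding $\sqsubseteq$ over $\Con$ is
EXPTIME-complete.
\end{theorem}
\begin{proof}
Two contracts of total size $N$ lie in a universe with at most $N$
members, each of size $N^{O(N)}$. To compute $\Kc$ it is enough to inspect
the base types, the labels that occur, and one fresh label. Each
application of $\Phi$ is a closure computation on at most $2^N$ sets, and
$\Pf^*$ is reached after at most $2^N$ applications. So
Proposition~\ref{prop:lfp} gives an exponential-time algorithm. Hardness is
proved in Appendix~\ref{app:hard}.
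\end{proof}

\section{Restricted languages}\label{sec:restricted}

The peers in Proposition~\ref{prop:fail} use negation, divergence and mixed
choice. We now show that one can do without the first two together, but
that removing only divergence, or only mixed choice, leaves no solution.

\subsection{Guarded contracts without negation}\label{sec:positive}

\begin{proof}[Proof of Theorem~\ref{thm:transfer} for $\Gp$]
Every guarded contract reaches a stable state, so $\nil$ has no peer. Hence
$\nil$ is a least element of every admissible relation $R$. Also
$\bigwedge_{\sigma\in X}\at\sigma$ and $\at{\bigoplus X}$ have the same
denotation under $R$. Using disjunctive normal form, we can therefore
write each closed sieve as
\[
  \kappa\vee\at{g_1}\vee\dots\vee\at{g_m}\qquad(m\ge0),
\]
where $\kappa$ has only atoms from $K$, and the same expression is valid
for all admissible $R$. Here $\kappa$ may be an empty sieve such as
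$l\wedge l'$. Call the $g_i$ \emph{generators}. For the sieves of sums in
$Q$ we take all generators of the form $\bigoplus X$, with
$\emptyset\ne X\subseteq Q$.

Say that an input and an output summand \emph{match} if their sieves share
a value. Say that a sum \emph{covers} a sieve if it accepts all the values
of that sieve. Under an admissible $R$:
\begin{enumerate}
\item[(i)] A sieve is non-empty iff its part $\kappa$ is non-empty or it has a
  generator. Two sieves share a value iff their parts $\kappa$ do, or both
  have a generator; in the latter case they share $\nil$.
\item[(ii)] A sum covers a sieve iff it covers its part $\kappa$, and each
  generator of the sieve is $R$-below a generator of some input sieve of
  the sum.
\item[(iii)] Two contracts fail to comply iff, by unfolding, following
  $\tau$ summands and passing to the continuations of matching summands,
  they reach two sums that are not both successful, and each of which is
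  stable or has an output sieve not covered by the other.
\end{enumerate}
For (iii), observe that committing changes neither the inputs nor the
success of a sum, so the two sides can commit independently.

Let $\rho\in\Gp$. We construct $\rho'\in\Gp$ with
$\pass_{B'}(\rho')=\pass_B(\rho)$. Replace each sieve of $\rho$ that is not
nested in another sieve by the normal form of its closed instance. Then
replace each disjunct $\at g$ of that normal form as follows.
\begin{itemize}
\item In an output, let $p$ be the $B$-profile of $g$. If $p\ne\emptyset$,
  use $\at{g'}$, where $g'$ is a contract with $B'$-profile $p$; it exists
  because $\Pf_B\subseteq\Pf_{B'}$. If $p=\emptyset$, use $\at\nil\vee l$,
  where the label $l$ does not occur in $Q$.
\item In an input, use the disjunction of all $\at{\bigoplus Y}$ such that
  $\emptyset\ne Y\subseteq Q$ and $\bigoplus Y\rB g$. There is at least one
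  such $Y$, namely $\{\nil\}$.
\end{itemize}
The sums and summands of $\rho$ and $\rho'$ outside sieves correspond by
position. Let $r$ and $r'$ be closed instances of corresponding sums, and
let $s\in Q$ be a sum. We compare $r,s$ under $B$ with $r',s$ under $B'$.
Success is unchanged. By (i), so are stability and matching; note that no
sieve of $s$ contains the fresh label $l$. By (iii) it remains to show that
covering is unchanged. We use (ii).

Consider a generator $g$ of an output sieve of $r$, with $B$-profile $p$.
If $p=\emptyset$, then $s$ covers neither the old sieve, which contains
$g$, nor the new one, which contains $l$. Otherwise, for each generator
$\bigoplus X$ of an input sieve of $s$,
\[
  g\rB\textstyle\bigoplus X \iff X\subseteq p \iff g'\rBp\bigoplus X .
\]

Now consider a generator $\bigoplus X$ of an output sieve of $s$, and a
generator $g$ of an input sieve of $r$. We must show that
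\[
 \textstyle\bigoplus X\rB g \iff
 \bigoplus X\rBp\bigoplus Y\ \text{ and }\ \bigoplus Y\rB g
 \ \text{ for some non-empty }Y\subseteq Q.
\]
From left to right take $Y=X$. Conversely, $\bigoplus X\rBp\bigoplus Y$
implies that every $B'$-profile containing $X$ contains $Y$. The
$B$-profile of $\bigoplus X$ contains $X$ and belongs to $\Pf_{B'}$, so it
contains $Y$. Therefore $\bigoplus X\rB\bigoplus Y\rB g$.
\end{proof}

\subsection{Languages without a model}

Let $\chi(x)=\at x\wedge\neg\at\nil$. For any preorder $B$ and contract
$\sigma$,
\begin{equation}\label{eq:liar}
  \den{\chi(\sigma)}_B=\emptyset \quad\text{iff}\quad \sigma\rB\nil .
\end{equation}
We use this to write contracts that are below $\nil$ exactly when they are
not.

\begin{theorem}\label{thm:none}
Equation \eqref{eq:fix} has no solution over $\Gd$, and none over $\Un$.
\end{theorem}
\begin{proof}
Suppose that $B=\F(B)$. Then $B$ is a preorder.

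\emph{The language $\Gd$.} For distinct labels $l,l'$ let
\[
 \eta=\mu x.\,\bigl(\,{!(l\vee\chi(x))}.{?l}.\one
    \;+\;{!(l'\vee\chi(x))}.{?l'}.\one\,\bigr).
\]
If $\chi(\eta)$ is empty, then $?l.!l.\one+{?l'}.!l'.\one$ is a peer of
$\eta$ and not of $\nil$. This contradicts \eqref{eq:liar}.

So there is some $v\in\den{\chi(\eta)}_B$. Suppose $\rho\perp_B\eta$. The
contract $\rho$ silently reaches a stable state $r$, and $\eta$ can commit
to $v$ by either summand. To avoid a deadlock, $r$ must have a move
$r\ar{?v}\rho_1$, and $\rho_1$ is then a peer of both $?l.\one$ and
$?l'.\one$. In turn $\rho_1$ silently reaches a stable state, which must
offer both $l$ and $l'$. This is impossible. So $\eta$ has no peer, and
$\eta\rB\nil$, again contradicting \eqref{eq:liar}.

\emph{The language $\Un$.} Let
\[
  \zeta=\mu x.\,\bigl(\,{!\chi(x)}.\one\;\oplus\;{?l}.\one\,\bigr).
\]
If $\chi(\zeta)$ is empty, then the first branch of $\zeta$ diverges, so
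$!l.\one$ is a peer of $\zeta$ and not of $\nil$. This contradicts
\eqref{eq:liar}.

So there is some $v\in\den{\chi(\zeta)}_B$. Suppose $\rho\perp_B\zeta$. A
stable state silently reached by $\rho$ would have to accept $v$, because
of the first branch, and offer $l$, because of the second. No state of
$\Un$ does both. Hence $\rho$ silently reaches no stable state, and
$\rho\perp_B\nil$. So $\zeta\rB\nil$, contradicting \eqref{eq:liar}.
\end{proof}

The first argument is robust. The output sieves of $\eta$ are never empty,
and about peers it uses only that they can always reach a stable state,
which offers at most one value. It therefore applies also to $\Gd\cap\Un$,
and to a semantics in which committing to an output discards the other
summands.

Theorems~\ref{thm:gfp}, \ref{thm:fa}, \ref{thm:exp} and \ref{thm:none}
together prove Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

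The coinductive model of session subtyping extends to contracts with
arbitrary choices, unions and intersections of messages, and recursion
through messages. It extends to negation as well if divergence and mixed
choice are both available. In each case the preorder is obtained from a
monotone construction on profiles, although its defining equation is not
monotone.

\subsection{Related work}

\paragraph{Models of Gay \& Hole subtyping:}
The closest work is \cite{BH16}, from which we take peer compliance,
equation \eqref{eq:fix}, the translation $\M$ and, for $\Gp$ only, the
existence of peer-duals. That paper credits the use of a parameter $B$ to
Padovani \cite{Pad11b}. Barbanera and de'Liguoro \cite{BdL15} give a
stratified model of higher-order session types, and Chen et al.\
\cite{CDSY17} prove subtyping precise with respect to process calculi.
Recent semantic characterisations concern fair asynchronous interaction,
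for first-order \cite{BPZ25} and higher-order \cite{PZ25} types. They change
the notion of correctness and keep choices between distinct tags, so their
results and ours are independent.

\paragraph{Semantic subtyping:}
Sieves, and outputs that choose their value internally, come from
\cite{CDGP09}; see also \cite{Pad11a} for finite first-order types. Our
calculus is not literally that of \cite{CDGP09}. It uses prefixed sums and
peer compliance, and has no types for session initiation. We answer the
question of \cite{BH16} for the features that distinguish that language,
namely general choices and Boolean messages, and do not claim to extend
its preorder.

Castagna, De Nicola and Varacca \cite{CDV08} found a paradox for recursive
channel types with Boolean connectives. Theorem~\ref{thm:none} is in the
same spirit, but uses only covariant atoms and exploits the absence of
peers. The idea that inhabiting as few Boolean combinations as possible
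gives the largest subtyping is familiar from the universal model of Frisch,
Castagna and Benzaken \cite{FCB08} for functional types.

\paragraph{Divergence and failures:}
The sets $\Dead(c,d,e)$ are a symbolic form of the stable failures of CSP
\cite{Ros97}, a model in which divergence is likewise the greatest
process. Extremal session types appear in \cite{Pad11a,HP24}.

\subsection{Future work}

We have not determined the complexity of $\sqsubseteq$ over $\Gp$. Nor do we
know which forms of fair or asynchronous compliance satisfy
Theorem~\ref{thm:transfer}.

\appendix
\section{The lower bound}\label{app:hard}

We prove the hardness part of Theorem~\ref{thm:exp}. The first step is a
standard encoding in the style of Fischer and Ladner \cite{FL79}.

\paragraph{From machines to trees:}
By \cite{CKS81}, every language in EXPTIME is accepted by an alternating
Turing machine in polynomial space. We may assume that each configuration
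has two successors, numbered $0$ and $1$. For a given input, encode
configurations as valuations of letters $z_1,\dots,z_n$, with $n$
polynomial. In polynomial time one can write propositional formulae
$\mathit{acc}$, $\mathit{ex}$, $\mathit{un}$ and $\beta$ describing the
accepting, existential, universal and initial configurations, and formulae
$f_{j,i}$ giving bit $i$ of successor $j$. The \emph{winning}
configurations form the least set that contains the accepting ones, the
existential ones with a winning successor, and the universal ones with two
winning successors.

Consider finite trees whose nodes carry valuations of $z_0,\dots,z_n$, and
read $\Diamond\varphi$ as ``some child satisfies $\varphi$''. Put
$m_0=\neg z_0$ and $m_1=z_0$, and let $\alpha$ be the conjunction of
\[
 \mathit{acc}\vee\bigl(\mathit{ex}\wedge(\Diamond m_0\vee\Diamond m_1)\bigr)
   \vee\bigl(\mathit{un}\wedge\Diamond m_0\wedge\Diamond m_1\bigr)
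\]
with, for all $j\in\{0,1\}$ and $1\le i\le n$,
\[
 \bigl(\neg f_{j,i}\vee\neg\Diamond(m_j\wedge\neg z_i)\bigr)\wedge
 \bigl(f_{j,i}\vee\neg\Diamond(m_j\wedge z_i)\bigr).
\]
The latter formulae say that a child satisfying $m_j$ encodes successor
$j$. Call a finite tree \emph{good} if $\alpha$ holds at all its nodes. By
induction on height, the root of a good tree encodes a winning
configuration. By induction on the definition of winning, each winning
configuration labels the root of a good tree, with either value of $z_0$.
So the input is accepted iff some good tree satisfies $\beta$ at its root.

\paragraph{From trees to contracts:}
Take distinct labels $l_0,\dots,l_n$. Write $O(\psi)={!\psi}.\Omega$ and
$\varsigma=\at\Omega$. Translate formulae to sieves by preserving the
connectives and putting
\[
  z_i^\dagger=\neg\at{O(l_i)},\qquad
  (\Diamond\varphi)^\dagger=\neg\at{O(\varsigma\wedge\varphi^\dagger)}.
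\]
Let
\[
 \Gamma=\mu x.\,O\bigl(\varsigma\wedge\neg(\alpha^\dagger\wedge\at x)\bigr),\qquad
 \gamma=\alpha^\dagger\wedge\at\Gamma,\qquad
 \xi=\varsigma\wedge\gamma\wedge\beta^\dagger .
\]
These have polynomial size, and $\Gamma$ unfolds to
$O(\varsigma\wedge\neg\gamma)$. We show that $\Omega\sqsubseteq O(\xi)$ iff
the input is rejected. This suffices, because EXPTIME is closed under
complement.

Let $Q$ be the least universe containing $O(\xi)$. It consists of $\Omega$,
$\Gamma$, and contracts $O(\psi)$ where $\psi$ is some $l_i$ or has
$\varsigma$ as a conjunct. Also
$\Kc=\{\emptyset,\{l_0\},\dots,\{l_n\}\}$. For a set $D$ of colours, let
$p_D\subseteq Q$ consist of $\Omega$, the contracts $O(\psi)\in Q$ such that
no member of $D$ satisfies $\psi$, and $\Gamma$ if its unfolding is one of
these.

No sum in $Q$ is passive or has an input or $\one$ as a summand. Therefore
$\Dead(c,*,e)=\emptyset$, and $\Dead(c,d,e)=Q\setminus p_{\{d\}}$ for
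$d\ne*$. No member of $\Ef(\Pf)$ contains $\Omega$, which is the only
continuation. So $\In_c$ and $\Out_c$ produce only the empty set, and
\[
  \Phi(\Pf)=\{\emptyset\}\cup\{p_D: D\subseteq\Kc\cup\Pf\}.
\]
The empty colour satisfies none of the sieves $\psi$, so it can be omitted
from $D$. Hence the non-empty members of $\Pf^*$ are exactly the sets
$p(t)$, for finite trees $t$, defined recursively by $p(t)=p_D$ with
\[
 D=\{\{l_i\}: z_i\text{ holds at the root of }t\}\cup
   \{p(t'): t'\text{ is an immediate subtree of }t\}.
\]

Each $p(t)$ satisfies $\varsigma$ and no $l_i$, while no colour in $\Kc$
satisfies $\varsigma$. Moreover $p_D\models\neg\at{O(\psi)}$ iff some member
of $D$ satisfies $\psi$. By induction on subformulae $\varphi$ of $\alpha$
and $\beta$, it follows that $p(t)\models\varphi^\dagger$ iff $\varphi$
holds at the root of $t$. Similarly $p(t)\models\at\Gamma$ iff
$p(t')\models\gamma$ for all immediate subtrees $t'$. By induction on $t$,
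then, $p(t)\models\gamma$ iff $t$ is good. So some colour in
$\Kc\cup\Pf^*$ satisfies $\xi$ iff the input is accepted.

Finally, $\Pf^*=\Phi(\Pf^*)$ and every $p_D$ contains $\Omega$. By
Proposition~\ref{prop:lfp}, $\Omega\sqsubseteq O(\xi)$ iff $O(\xi)\in p_D$
for all $D\subseteq\Kc\cup\Pf^*$. This holds iff no colour in
$\Kc\cup\Pf^*$ satisfies $\xi$. \qed

\end{document}
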